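\documentclass[conference,10pt,compsoc]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{claim}{Claim}
\newcommand{\IA}{\mathtt{IA}}
\newcommand{\OIA}{\mathtt{OIA}}
\newcommand{\CA}{\mathtt{CA}}
\newcommand{\OCA}{\mathtt{OCA}}
\newcommand{\RT}{\mathtt{RealTime}}
\newcommand{\LT}{\mathtt{LinTime}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\st}[1]{\langle #1\rangle}

\begin{document}
\title{One-way arrays are weaker than two-way arrays\\ in sublinear space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two classical problems on cellular automata ask whether real time is weaker than linear time, and whether one-way communication is weaker than two-way communication when time is unlimited. Both compare a one-way and a two-way iterative array of $n$ cells on inputs of length $n$. We prove both separations, unconditionally, when the number of cells is any function $s(n)=o(n)$ that tends to infinity. For $s\ge 8\log n$, a fixed two-way array with $s$ cells accepts in real time a language for which one-way arrays need $\Omega(\sqrt{ns})$ cells, whatever their running time. The bound holds for all loop-free networks of finite automata, and for these it is optimal. The case $s(n)=n$ remains open. We show, however, that any improvement of our bound by an unbounded factor for one-way grid circuits would separate real time from linear time. We also separate one-way from two-way cellular automata relative to a random oracle.
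\end{abstract}

\section{Introduction}

\subsection{One-way and two-way communication}

\noindent
A cell of a one-dimensional cellular automaton (CA) reads both of its neighbors. A cell of a \emph{one-way} cellular automaton (OCA) reads only the left one, so that no information ever returns to a cell that it has left. It has proved very hard to show that this restriction costs anything. Two questions summarize the difficulty.
\begin{enumerate}
\item Is \emph{real time} weaker than \emph{linear time} for CA? This is Smith's problem~\cite{Smith}. It is a question about one-way communication because, up to reversal of the input, real-time CA are linear-time OCA~\cite{CC}.
\item Are OCA weaker than CA when time is \emph{unlimited}~\cite{Dyer,IJ87}?
\end{enumerate}
Both have been open for more than forty years; see~\cite{IJ88,GRT,CGR}. One reason is that one-way devices are strong: they accept $\mathtt{PSPACE}$-complete languages and all of $\mathtt{NSPACE}(\sqrt n)$~\cite{CIV,IJ87}. The two modes of communication have been separated when both are limited to $n$ steps~\cite{CC}, and for meshes of dimension at least two~\cite{CIP}.

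\subsection{Iterative arrays and grid circuits}

\noindent
Our starting point is the work of Grandjean and Grente~\cite{GG}, who characterize the three real-time classes of CA by Horn logics and by square \emph{grid circuits}. Their characterization of $\RT_\CA$ goes through \emph{iterative arrays} (IA), which receive their input letter by letter on the first cell, and their one-way version (OIA).

Arrays put questions 1 and 2 in the same form. Let us indicate the number of cells between brackets. The following equalities are known~\cite{IJ87,GG}:
\begin{align*}
\RT_\OIA[n]&=\RT_\CA, & \OIA[n]&=\OCA,\\
\LT_\IA[n]&=\LT_\CA, & \IA[n]&=\CA.
\end{align*}
The two questions therefore ask whether the inclusions
\begin{align}
\RT_\OIA[s]&\subseteq\LT_\IA[s],\label{inc1}\\
\OIA[s]&\subseteq\IA[s]\label{inc2}
\end{align}
are strict for $s(n)=n$.

\subsection{What happens with fewer cells?}

\noindent
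Since their input is sequential, arrays make sense with fewer than $n$ cells; two-way arrays of sublinear size are studied in~\cite{MMP}. Are \eqref{inc1} and~\eqref{inc2} strict for $s(n)=\sqrt n$, or for $s(n)=n/\log^* n$? The two usual methods do not tell.
\begin{itemize}
\item \emph{Counting configurations} cannot see the direction of the links, because both kinds of array have $2^{\Theta(s)}$ configurations.
\item \emph{Algebra} does see it: a cascade of small automata cannot simulate a large simple group~\cite{KR}. But this concerns words of unbounded length. On words of length $n$, a cascade with $O(n)$ bits simulates everything, and one with $O(\log n)$ bits already counts modulo any prime.
\end{itemize}
What is needed is a quantitative form of the algebraic obstruction that applies to words barely longer than the array.

\subsection{Separations for every sublinear size}\label{sec:results}

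\noindent
We prove the following results. Logarithms are in base~2.
\begin{enumerate}
\item Inclusions \eqref{inc1} and~\eqref{inc2} are \emph{strict for every} $s(n)=o(n)$ that tends to infinity (Theorem~\ref{th:sep}). Moreover, $\RT_\IA[s]$ and $\RT_\OIA[s]$ are then incomparable, whereas the first is included in the second for $s(n)=n$.
\item For $8\log n\le s\le n/25$, simulating $s$ two-way cells takes $\Omega(\sqrt{ns})$ bits of memory in \emph{any loop-free network}, even if its components hold up to $s/4$ bits each and its rules depend on time (Theorem~\ref{th:lower}). For such networks the bound is \emph{optimal} (Theorem~\ref{th:upper}).
\item If real time equals linear time for CA, then the bound is attained by grid circuits with site-dependent gates (Theorem~\ref{th:threshold}). So replacing $\Omega(\sqrt{ns})$ by $\omega(\sqrt{ns})$ for these circuits, for a single function $s$, would solve Smith's problem.
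\item With $n$ cells, OCA are weaker than CA relative to a \emph{random oracle} (Theorem~\ref{th:oracle}).
\end{enumerate}
We do not settle questions 1 and 2 themselves.

The hard task is to compute $P_L(\cdots P_2(P_1(0))\cdots)$, where the $P_j$ are polynomials over the field with $2^s$ elements, given one after the other by their coefficients. A two-way array overwrites each intermediate value with the next. A one-way array, intuitively, has to write each new value to the right of the previous one. We prove that it does need $\Omega(s)$ new bits per polynomial, provided that each polynomial is too long to be stored. With $k$ cells this gives a lower bound of order $(n/k)\cdot s$ on $k$.

The proof belongs to the family of \emph{pointer chasing} arguments in communication complexity~\cite{NW} and streaming~\cite{GM}. Treating layers as rounds of communication is also the basis of lower bounds for transformers~\cite{CPW} and state-space models~\cite{ZLWS}. In the classical pointer chasing problem the functions are given by tables, so that pointers have $O(\log n)$ bits. Our pointers may be almost as long as the whole input, and every hop must be charged $\Omega(s)$ bits with no logarithmic loss. We obtain this from the sampling property of low-degree polynomials~\cite{BR,Zuck}.

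\emph{Structure of the paper:} Section~\ref{sec:prelim} defines the models and programs the two-way array. Section~\ref{sec:key} proves the main lemma. Section~\ref{sec:classes} derives results 1--4, and Section~\ref{sec:conc} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arrays with a bounded number of cells}

\begin{definition}[iterative array]
An \emph{iterative array} has a finite set of states $Q$, a set of accepting states, an input alphabet $\Sigma$ and a transition function $\delta$. Run with $s$ cells on $w=w_1\dots w_n$, it starts at time $0$ with all cells in a quiescent state. The state of cell $i$ at time $t\ge1$ is obtained by applying $\delta$ to the states of cells $i-1$, $i$, $i+1$ at time $t-1$. In place of its missing neighbor, cell $1$ reads $w_t$ (a blank if $t>n$), and cell $s$ reads a border symbol $\sharp$. The array is \emph{one-way} if $\delta$ ignores its third argument. The \emph{output cell} is cell $1$ for a two-way array and cell $s$ for a one-way array.
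\end{definition}

\begin{definition}[classes]
Let arrays be run with $s(n)\le n$ cells on words of length $n$. In the classes $\IA[s]$ and $\OIA[s]$, a word is accepted if the output cell ever enters an accepting state. In $\LT_\IA[s]$, this must happen within $O(n)$ steps. In $\RT_\IA[s]$ and $\RT_\OIA[s]$, the verdict is read on the output cell at time $n$ and $n+s(n)-1$, respectively.
\end{definition}

Inclusions \eqref{inc1} and~\eqref{inc2} are obtained by sending the verdict back to the first cell. Clearly, we also have $\RT_\OIA[s]\subseteq\OIA[s]$ and
\[\RT_\IA[s]\subseteq\LT_\IA[s]\subseteq\IA[s].\]

\subsection{Grid circuits and cascades}

\noindent
We use two non-uniform models, each defined for a single input length $n$.

\begin{definition}[grid circuit]
A \emph{grid circuit} of \emph{width} $k$ and \emph{height} $H\ge n$ over a set of states $Q$ gives each site $(i,t)\in[1,k]\times[1,H]$ a state
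\[\st{i,t}=g_{i,t}(\st{i-1,t},\st{i,t-1}),\]
where $\st{0,t}$ is $w_t$ (a blank if $t>n$) and $\st{i,0}$ is a fixed state $\lambda$. The verdict is a function of $\st{k,H}$. The circuit is \emph{uniform} if all gates $g_{i,t}$ are equal.
\end{definition}

A real-time OIA with $k$ cells is a uniform grid circuit of width $k$ and height $n$: site $(i,t)$ is cell $i$ at time $t+i-1$. In particular, $\RT_\CA$ is the class of languages decided by the uniform $n\times n$ grids built from one gate and one verdict function. This is the class $\mathtt{GRID}_1$ of~\cite{GG}.

\begin{definition}[cascade]
A \emph{cascade} is a sequence of \emph{components} with finite state sets $Q_1,\dots,Q_k$ and fixed initial states. For $1\le t\le n$, the state of component $i$ at time $t$ is
\[\st{i,t}=g_{i,t}(w_t,\st{1,t-1},\dots,\st{i,t-1}),\]
where $g_{i,t}$ is an arbitrary function. The verdict is an arbitrary function of $(\st{1,n},\dots,\st{k,n})$. The \emph{size} of component $i$ is $\lceil\log|Q_i|\rceil$. The \emph{memory} of the cascade is the sum of the sizes, and its \emph{grain} is their maximum.
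\end{definition}

\begin{remark}\label{rem:cascade}
A grid circuit of width $k$ and any height is a cascade whose $k$ components are its columns. An OIA with $k$ cells, $q$ states and unlimited time is a cascade with $k$ components of size $\lceil\log 2q\rceil$. To see this, let each cell remember whether it has been in an accepting state. The configuration at time $n$ then determines whether the word is accepted.
\end{remark}

\subsection{A programmable two-way array}

\noindent
Let $\Gamma=\{0,1\}^4$. An \emph{instruction} is a map $\varphi:\Gamma\times\Gamma\times(\Gamma\cup\{\sharp\})\to\Gamma$. It acts on $(c_1,\dots,c_s)\in\Gamma^s$ by replacing every $c_i$ simultaneously with $\varphi(c_1,c_i,c_{i+1})$, where $c_{s+1}=\sharp$. We view $\Gamma^s$ as four \emph{registers} $f,p,u,v$ of $s$ bits, with $c_i=(f_i,p_i,u_i,v_i)$. A \emph{program} is a sequence of instructions. Its \emph{result} is the final value of $p_1$ when all registers start at zero.

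Let $\Sigma$ consist of all instructions and a letter $\mathtt{pause}$. A program of $m$ instructions is \emph{written} as a word of any length $n\ge 2m$ by putting instruction number $t$ at position $2t-1$ and $\mathtt{pause}$ elsewhere.

\begin{lemma}\label{lem:U}
There is a two-way array $\U$ that, with any number of cells, accepts a written program in real time if and only if its result is $1$.
\end{lemma}

\begin{proof}
This is the usual removal of a broadcast by retiming~\cite{LS}. Cell $i$ stores $c_i$ and possibly a \emph{packet}. On reading $\varphi$, cell $1$ creates the packet $(\varphi,c_1)$ and replaces $c_1$ with $\varphi(c_1,c_1,c_2)$. A cell $i>1$ that sees a packet $(\varphi,c)$ on its left copies it and replaces $c_i$ with $\varphi(c,c_i,c_{i+1})$. A cell keeps a packet for one step only.

Thus cell $i$ executes instruction $t$ at time $2t+i-2$. At the preceding time, cells $i$ and $i+1$ have both executed exactly $t-1$ instructions. By induction on time, every update is correct. The accepting states are those whose bit $p$ is~$1$.
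\end{proof}

\subsection*{Programming the array: iterated evaluation}

\noindent
Fix an irreducible polynomial $X^s+\mu(X)$ over $\F_2$, with $\deg\mu<s$, and let $\F$ be the field that it defines. A register $r$ represents the element $\sum_i r_iX^{s-i}$ of $\F$; we call $r_1$ the \emph{leading bit} of this element. For $\beta\in\{0,1\}$ we use the following instructions. Sums are modulo $2$, and registers that are not mentioned are unchanged.
\begin{itemize}
\item $\mathtt{load}_\beta$: $f_i\gets f_{i+1}$, with $f_{s+1}=\beta$.
\item $\mathtt{mul}_\beta$: $v_i\gets v_{i+1}+v_1f_i+u_1p_i$ and $u_i\gets u_{i+1}$, with $v_{s+1}=0$ and $u_{s+1}=\beta$.
\item $\mathtt{add}$: $u_i\gets u_i+v_i$ and $v_i\gets0$.
\item $\mathtt{next}$: $p_i\gets u_i$ and $u_i\gets0$.
\end{itemize}
First, $s$ instructions $\mathtt{load}$ set $f=\mu$. From then on, $\mathtt{mul}_\beta$ performs $v\gets Xv+u_1p$ in $\F$ and shifts $\beta$ into $u$. Suppose that $v=0$, and let $a\in\F$ have bits $a_1,\dots,a_s$. Then the sequence $\mathtt{mul}_{a_1}\cdots\mathtt{mul}_{a_s}\,\mathtt{add}$ performs $u\gets up+a$ and restores $v=0$.

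Starting from $u=0$, do this for each coefficient of a polynomial $P$ over $\F$, highest degree first, and finish with $\mathtt{next}$. By Horner's rule the effect is $p\gets P(p)$, and $u=v=0$ again. For a polynomial given by $d$ coefficients this takes $d(s+1)+1$ instructions.

\section{Cascades cannot iterate polynomials}\label{sec:key}

\noindent
All our lower bounds for one-way devices come from the next lemma.

\begin{lemma}[main lemma]\label{lem:main}
Let $s\ge48$ and $1\le\ell\le2^{s/16-1}$ be integers. Let $P_1,\dots,P_{\ell+1}$ be independent and uniform in the set $\PP$ of polynomials of degree less than $4\ell$ over $\F$. Put
\[z_0=0,\qquad z_j=P_j(z_{j-1}).\]
Consider a cascade of grain at most $s/4$ and memory at most $\ell s/8$ that reads a word
\[W_1(P_1)\,W_2(P_2)\cdots W_{\ell+1}(P_{\ell+1}),\]
where each $W_j$ maps $\PP$ to words of a fixed length. Its verdict equals the leading bit of $z_{\ell+1}$ with probability at most $\frac12+2^{1-s/16}\le\frac34$.
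\end{lemma}

\subsection*{Proof of Lemma~\ref{lem:main}}

\noindent
Write $N=2^s=|\F|$ and $\varepsilon=N^{-1/8}$. The \emph{distance} between two distributions is the largest difference between the probabilities that they give to an event. The proof has five steps:
\begin{enumerate}
\item Merging the components into layers;
\item Recording the states in a table;
\item The table leaves many polynomials possible;
\item Many polynomials leave few biased points;
\item Each layer follows at most one hop.
\end{enumerate}

\medskip\noindent
{\bf 1) Merging the components into layers:}
Scan the components in order and group them into \emph{layers}. Start a new layer when the next component would bring the total size of the current one above $s/4$. Two consecutive layers then have total size greater than $s/4$. If there were $\ell+1$ layers, they would contain at least $\ell/2$ disjoint consecutive pairs, and the memory would exceed $\ell s/8$.

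The layers again form a cascade. After adding trivial layers, we may assume that there are exactly $\ell$ of them, each with at most $N^{1/4}$ states.

\medskip\noindent
{\bf 2) Recording the states in a table:}
Let $m_{i,j}$ be the state of layer $i$ at the end of the block $W_j(P_j)$, and $m_{i,0}$ its initial state. There are fixed functions $F_{i,j}$ such that
\begin{equation}\label{eq:rec}
m_{i,j}=F_{i,j}(P_j;\,m_{1,j-1},\dots,m_{i,j-1}).
\end{equation}
For $0\le r\le\ell$, let $T_r$ be the table of the $m_{i,j}$ with rows $1\le i\le r$ and columns $0\le j\le\ell+1$. For a possible value $\tau$ of $T_r$ and $j\ge1$, let $A_j(\tau)$ be the set of all $P\in\PP$ such that
\[F_{i,j}(P;\,\tau_{1,j-1},\dots,\tau_{i,j-1})=\tau_{i,j}\quad\text{for all }i\le r.\]
By induction on the columns, $T_r=\tau$ holds if and only if $P_j\in A_j(\tau)$ for every $j$. So, given $T_r=\tau$, the polynomials are still independent, and $P_j$ is uniform in $A_j(\tau)$.

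\medskip\noindent
{\bf 3) The table leaves many polynomials possible:}
Call a set $A\subseteq\PP$ \emph{dense} if $|A|\ge N^{-\ell/2}|\PP|$. Fix $j$ and $P_1,\dots,P_{j-1}$. This fixes column $j-1$ of $T_r$. Column $j$ is then a function of $P_j$ with at most $N^{\ell/4}$ values, and $A_j(T_r)$ is the fiber of this function that contains $P_j$. Summing over the fibers that are not dense, we get
\begin{equation}\label{eq:dense}
\Pr[A_j(T_r)\text{ is not dense}]\le N^{\ell/4-\ell/2}\le\varepsilon.
\end{equation}

\medskip\noindent
{\bf 4) Many polynomials leave few biased points:}
Say that $z\in\F$ is \emph{biased} for a nonempty set $A\subseteq\PP$ if, for $P$ uniform in $A$, the distribution of $P(z)$ is at distance more than $\varepsilon$ from uniform. The next claim is the moment method of~\cite{BR}; we give the short proof.

\begin{claim}\label{cl:biased}
A dense set has at most $N^{5/8}$ biased points.
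\end{claim}

\begin{proof}
Suppose that a dense set $A$ has $K\ge1$ biased points. For each such point $z$, choose $S_z\subseteq\F$ with
\[\Pr_{P\in A}[P(z)\in S_z]>|S_z|/N+\varepsilon.\]
Let $Y_z(P)=\mathbf 1[P(z)\in S_z]-|S_z|/N$ and $Y=\sum_zY_z$. The mean of $Y$ on $A$ exceeds $\varepsilon K$. Put $h=2\ell$. By convexity and density,
\[\E_{P\in\PP}\,Y^{2h}\ge N^{-h/4}(\varepsilon K)^{2h}.\]

Now expand $Y^{2h}$ as a sum of products $Y_{y_1}\cdots Y_{y_{2h}}$, each of absolute value at most $1$. For $P$ uniform in $\PP$, the values of $P$ at up to $2h=4\ell$ distinct points are independent and uniform, by interpolation. Hence a product in which some point occurs exactly once has mean zero.

Every other product involves at most $h$ distinct points. It is described by a list of $h$ biased points and, for each of the $2h$ factors, a position in this list. Therefore
\[\E_{P\in\PP}\,Y^{2h}\le K^hh^{2h}.\]
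Comparing the two bounds and taking $h$-th roots gives $K\le N^{1/4}h^2\varepsilon^{-2}$. As $h\le N^{1/16}$, this is at most $N^{5/8}$.
\end{proof}

\noindent
{\bf Recapitulation:} Given any number of rows of the table, the polynomials are independent. With probability at least $1-\varepsilon$, the value $P_j(z)$ is still nearly uniform for each $z$ outside a set of at most $N^{5/8}$ points, and this set is determined by the rows.

\medskip\noindent
{\bf 5) Each layer follows at most one hop:}
For $1\le j\le\ell+1$, let
\[V_j=\bigl(T_{j-1},\,(P_i)_{i\ne j}\bigr).\]
Let $R$ be uniform in $\F$ and independent of all the polynomials. Let $d_j$ be the distance between the distributions of $(V_j,z_j)$ and $(V_j,R)$.

\begin{claim}\label{cl:hop}
We have $d_1=0$, and $d_{j+1}\le d_j+3\varepsilon$ for $1\le j\le\ell$.
\end{claim}

\begin{proof}
The table $T_0$ is empty, and $z_1=P_1(0)$ is uniform and independent of the other polynomials. So $d_1=0$.

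Condition on a value of $V_{j+1}$. This fixes $T_j$. It also fixes $z_j$, which depends only on $P_1,\dots,P_j$. By step~2, $P_{j+1}$ is uniform in $A_{j+1}(T_j)$. So $z_{j+1}=P_{j+1}(z_j)$ is within distance $\varepsilon$ of uniform, unless $z_j$ is biased for $A_{j+1}(T_j)$.

For a possible value $\tau$ of $T_j$, let $Z(\tau)$ be the set of biased points of $A_{j+1}(\tau)$ if that set of polynomials is dense, and let $Z(\tau)=\emptyset$ otherwise. Averaging over $V_{j+1}$ and using~\eqref{eq:dense}, we obtain
\begin{equation}\label{eq:step}
d_{j+1}\le2\varepsilon+\Pr[z_j\in Z(T_j)].
\end{equation}

Next, observe that $T_j$ is determined by $V_j$ together with the \emph{single entry} $m_{j,j}$. Indeed, rows $1,\dots,j-1$ are part of $V_j$. Row $j$ is computed from left to right by~\eqref{eq:rec}, and $m_{j,j}$ is the only entry whose computation needs $P_j$.

Hence at most $N^{1/4}$ tables $\tau$ are compatible with a given value of $V_j$. Let $\Lambda(V_j)$ be the union of their sets $Z(\tau)$. It contains $Z(T_j)$, and by Claim~\ref{cl:biased} it has at most $N^{7/8}=\varepsilon N$ elements. By the definition of $d_j$,
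\[\Pr[z_j\in\Lambda(V_j)]\le\Pr[R\in\Lambda(V_j)]+d_j\le\varepsilon+d_j.\]
With~\eqref{eq:step}, this proves the claim.
\end{proof}

Claim~\ref{cl:hop} gives $d_{\ell+1}\le3\ell\varepsilon\le2N^{-1/16}$. The verdict is a function of the last column of $T_\ell$, hence of $V_{\ell+1}$. It equals the leading bit of $R$ with probability $\frac12$. So it equals the leading bit of $z_{\ell+1}$ with probability at most $\frac12+2N^{-1/16}$. Lemma~\ref{lem:main} is proved. \hfill$\square$

\section{One-way versus two-way classes}\label{sec:classes}

\subsection{Separation in sublinear space}

\noindent
For $s\ge48$ and $n\ge25s$, define the positive integer
\[\ell(n,s)=\Bigl\lfloor\min\Bigl\{\tfrac15\sqrt{n/s},\ 2^{s/16-1}\Bigr\}\Bigr\rfloor.\]

\begin{theorem}\label{th:lower}
Let $s\ge48$ and $n\ge25s$. Suppose that a cascade of grain at most $s/4$ gives, on every word of length $n$, the real-time verdict of $\U$ with $s$ cells. Then its memory exceeds $\ell(n,s)\,s/8$. If $s\ge8\log n$, its memory exceeds $\sqrt{ns}/80$.
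\end{theorem}

\begin{proof}
Let $\ell=\ell(n,s)$. Take the program that loads $\mu$ and then evaluates $P_1,\dots,P_{\ell+1}$, each given by $4\ell$ coefficients. Its result is the leading bit of $z_{\ell+1}$. Its length is
\[s+(\ell+1)\bigl(4\ell(s+1)+1\bigr)\le s+2\ell\cdot5\ell s\le11\ell^2s.\]
As $22\ell^2s\le n$, it can be written as a word of length $n$. This word has the form required in Lemma~\ref{lem:main}. So a cascade of memory at most $\ell s/8$ is wrong on at least a quarter of these words.

If $s\ge8\log n$, then $2^{s/16-1}\ge\sqrt n/2$. So the minimum is its first term, and $\ell\ge\sqrt{n/s}/10$.
\end{proof}

\begin{theorem}\label{th:sep}
Let $s(n)=o(n)$ tend to infinity. There is a language in $\RT_\IA[s]$ that belongs to $\OIA[k]$ only if $k(n)/s(n)\to\infty$ and, when $s(n)\ge8\log n$, only if $k(n)=\Omega(\sqrt{n\,s(n)})$. Consequently,
\begin{align*}
\RT_\OIA[s]&\subsetneq\LT_\IA[s],\\
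\OIA[s]&\subsetneq\IA[s].
\end{align*}
Moreover, $\RT_\IA[s]$ and $\RT_\OIA[s]$ are incomparable.
\end{theorem}

\begin{proof}
Take the language accepted in real time by $\U$ with $s(n)$ cells. Suppose that an OIA with $k(n)$ cells accepts it. By Remark~\ref{rem:cascade}, we get for each $n$ a cascade of constant grain $c$ and memory $ck(n)$. For large $n$, Theorem~\ref{th:lower} applies and gives
\[ck(n)>\ell(n,s(n))\,s(n)/8.\]
Since $\ell(n,s(n))\to\infty$, the first bound follows. The second is the last assertion of Theorem~\ref{th:lower}.

This language lies in the three two-way classes of size $s$ and in neither one-way class. It remains to show $\RT_\OIA[s]\not\subseteq\RT_\IA[s]$. This is a classical counting argument, given in the appendix.
\end{proof}

No constructibility of $s$ is needed. The one-way array may even have rules that depend on $n$, on the cell and on the time.

\subsection{Optimality for cascades}

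\noindent
Fix any two-way array $\mathcal A$ with set of states $S$. For a configuration $y\in S^s$ and a word $x$, let $y\cdot x$ be the configuration reached from $y$ by reading $x$. Given a block length $B$, we cut the input as $w=x_1\cdots x_J$, where $J=\lceil n/B\rceil$ and all blocks have length $B$, except that the last may be shorter. Let $y_0$ be the initial configuration and $y_j=y_{j-1}\cdot x_j$.

\begin{theorem}\label{th:upper}
For $s\le n$, the real-time verdict of $\mathcal A$ with $s$ cells on words of length $n$ is computed by a cascade of grain $O(1)$ and memory $O(\sqrt{ns})$.
\end{theorem}

\begin{proof}
Let $B=\lceil\sqrt{ns}\rceil$. The first $B$ components record the current block, one letter each. They are followed by $J$ groups of $s$ components. On the last letter of $x_j$, group $j$ takes the value $y_j$ and keeps it. This value is a function of the current letter, of the recorded letters and of group $j-1$. The verdict is read in group $J$. There are $B+Js=O(\sqrt{ns})$ components.
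\end{proof}

Thus, for cascades of any grain between a suitable constant and $s/4$, the cost of removing feedback from $\U$ is $\Theta(\sqrt{ns})$ throughout the range $8\log n\le s\le n/25$.

\subsection{A threshold for Smith's problem}

\noindent
The last proof uses gates that see a whole block at once. A grid circuit has no such gates. We now show that they can be dispensed with if real time equals linear time.

\begin{theorem}\label{th:threshold}
Assume $\RT_\CA=\LT_\CA$. For every two-way array $\mathcal A$ there is a finite set $Q$ with the following property. For all $s\le n$, the real-time verdict of $\mathcal A$ with $s$ cells on words of length $n$ is computed by a grid circuit over $Q$ of width $O(\sqrt{ns})$ and height $O(n)$.
\end{theorem}

\noindent
We first apply the assumption to a single block.

\begin{lemma}\label{lem:block}
Under the same assumption, there are a gate $g$ and a map $\mathit{out}$ from its states to $S$ such that the following holds for all $x$, all $s$ and all $y\in S^s$. Let $[a,b]$ denote the state of site $(a,b)$ in the uniform square grid with gate $g$ on the word $x\#y\#0^s$. Then for $1\le i\le s$ and $e_i=|x|+s+2+i$,
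\[\mathit{out}([e_i,e_i])=(y\cdot x)_i.\]
\end{lemma}

\begin{proof}
For $q\in S$, let
\[K_q=\{x\#y\#0^i\mid 1\le i\le|y|,\ (y\cdot x)_i=q\}.\]
A CA decides $K_q$ in linear time: it feeds $x$ to the cells that hold $y$, simulates $\mathcal A$ there, and counts off $i$ positions. By assumption $K_q\in\RT_\CA$, so $K_q$ is decided by uniform square grids. Let $g$ be the product of their gates over $q\in S$. The sites in $[1,e_i]\times[1,e_i]$ form the grid of the prefix $x\#y\#0^i$. So the state $[e_i,e_i]$ tells which language $K_q$ contains this prefix.
\end{proof}

The grid of Lemma~\ref{lem:block} has side $e_s=|x|+2s+2$. Its row number $|x|$,
\[E(x)=\bigl([1,|x|],\dots,[e_s,|x|]\bigr),\]
does not depend on the letters of $y$. The $2s+2$ rows above it are determined by $E(x)$ and by the word $\#y\#0^s$. This strip is long but thin, so we can evaluate it \emph{transposed} within width $2s+2$.

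\begin{proof}[Proof of Theorem~\ref{th:threshold}]
Let $B=\max\{3s+2,\lceil\sqrt{ns}\rceil\}$. We describe a circuit with two rows per letter, in which $w_t$ arrives in row $2t-1$. Merging the rows in pairs only squares the number of states.

The rows are divided into $J+1$ \emph{phases} of $2B$ rows. A state consists of a constant number of tracks. A track that is copied from each row to the next serves as a memory. A track that is copied from each column to the next serves as a \emph{bus}: a symbol placed on it is seen by all sites to its right in the same row. Since gates depend on their site, all actions can be scheduled in advance. We use two buses.

\smallskip
\emph{The encoder} occupies the first $B+2s+2$ columns. In phase $j\le J$ it restarts from the state $\lambda$, applies $g$ in the rows that carry a letter of $x_j$, and waits in the others. At the end of the phase it copies $E(x_j)$ to a memory track. In row $s+a$ of phase $j+1$, column $a$ places the $a$-th symbol of $E(x_j)$ on the first bus. This fits in the phase, because $s+a\le B+3s+2\le2B$.

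\smallskip
\emph{The stations} $1,\dots,J$ follow from left to right, each with $2s+2$ columns. Station $j$ computes $y_j$ during phase $j+1$ and keeps it in memory. Its column $b$ plays the role of row $|x_j|+b$ of the grid on $x_j\#y_{j-1}\#0^s$.

In the first $s$ rows of the phase, station $j-1$ sends $y_{j-1}$ on the second bus, one symbol per row. (The configuration $y_0$ is a constant and need not be sent.) Column $b$ of station $j$ is thereby initialized with the $b$-th letter of $\#y_{j-1}\#0^s$, which is $[0,|x_j|+b]$.

In row $s+a$, this column holds $[a-1,|x_j|+b]$ from the preceding row. It receives $[a,|x_j|+b-1]$ from its left neighbor, or from the first bus if $b=1$. Applying $g$ to these two values gives $[a,|x_j|+b]$. In particular, column $s+2+i$ obtains $[e_i,e_i]$ when $a=e_i$. It stores the image of this state under $\mathit{out}$, which is $(y_j)_i$ by Lemma~\ref{lem:block}.

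\smallskip
\emph{Output:} In the last row, $(y_J)_1$ is sent to the last column on the second bus. After merging rows the height is $(J+1)B=O(n)$. The width is $B+(J+1)(2s+2)=O(\sqrt{ns})$.
\end{proof}

Take any function $s$ with $8\log n\le s(n)=o(n)$. By Theorem~\ref{th:lower}, grid circuits over a fixed set of states need width $\Omega(\sqrt{ns})$ to simulate $\U$. By Theorem~\ref{th:threshold}, a proof that they need width $\omega(\sqrt{ns})$ would give $\RT_\CA\ne\LT_\CA$. This is a sharp threshold in the sense of Chen, Jin and Williams~\cite{CJW}.

\subsection{Linear space with a random oracle}

\noindent
Following Mahajan and Krithivasan~\cite{MK}, we relativize cellular automata by letting their rule vary with time. An \emph{oracle} is an infinite binary sequence $O$, and at step $t$ every cell may read $O(t)$. Let $\CA^O$ and $\OCA^O$ be the resulting classes, with parallel input, $n$ cells and unlimited time.

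\begin{theorem}\label{th:oracle}
For a uniformly random oracle $O$, we have $\OCA^O\subsetneq\CA^O$ with probability~$1$.
\end{theorem}

\begin{proof}
The inclusion is clear. For $n\ge256$, the values $s=\ell=n$ are allowed in Lemma~\ref{lem:main}.

On input $1^n$, a linear-space Turing machine scans its input and finds the first irreducible polynomial of degree $n$. It then runs the program that evaluates $P_1,\dots,P_{\ell+1}$, taking the current oracle bit whenever it needs a bit of a coefficient. It accepts if the result is $1$. We let the duration of each instruction be independent of the data. The coefficients are then read at distinct times that exceed $n$ and depend only on $n$. A CA simulates this machine step by step, so its language $L_O$ belongs to $\CA^O$.

Suppose that some OCA $\mathcal B$ accepts $L_O$ for a set of oracles of positive measure. By the Lebesgue density theorem, there is a finite prefix $\pi$ given which this set has probability greater than $\frac34$.

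Take $n\ge|\pi|$ large. Fix all the oracle bits that are not coefficient bits, in any way consistent with $\pi$. As in Remark~\ref{rem:cascade}, $\mathcal B$ on input $1^n$ is now a cascade that reads the oracle up to the last coefficient bit. It has constant grain $c\le n/4$ and memory $cn\le n^2/8$. By Lemma~\ref{lem:main}, it is right on $1^n$ with probability at most $\frac34$. Averaging over the fixed bits contradicts the choice of $\pi$. There are countably many OCA, so the theorem follows.
\end{proof}

\section{Concluding remarks}\label{sec:conc}

\noindent
We have shown that one-way arrays are weaker than two-way arrays, both in minimal and in unlimited time, for every number of cells that tends to infinity and is $o(n)$. We have also determined, up to a constant factor, how much memory a loop-free network needs to replace $s\ge8\log n$ two-way cells during $n$ steps.

The argument stops at $s(n)=n$ because a cascade with linear memory can store its input. A proof for that case has to use the fact that the gates are small and local, which Lemma~\ref{lem:main} ignores. Theorem~\ref{th:threshold} shows that little would have to be gained from this fact. For instance, with $s=\lceil8\log n\rceil$, grid circuits that simulate $\U$ need width $\Omega(\sqrt{n\log n})$, and any lower bound of larger order would answer Smith's question.

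\bigskip
\begin{center}
{\bf APPENDIX}
\end{center}

\subsection*{Complement to the proof of Theorem~\ref{th:sep}}

\noindent
We show $\RT_\OIA[s]\not\subseteq\RT_\IA[s]$ by Cole's method~\cite{Cole}.

Consider a uniform grid of width $s$ in which each column is empty, or dead, or holds a live bit. There are five letters. The letter $\mathtt{pause}$ does nothing. The letters $\mathtt{store}_0$ and $\mathtt{store}_1$ put their bit in the first empty column. The letters $\mathtt{odd}$ and $\mathtt{even}$ keep the live bits of odd, respectively even, rank among the live bits, and kill the others. Each row also computes the disjunction of the bits that remain live, and this is the verdict. All these operations are finite-state passes from left to right. So the accepted language belongs to $\RT_\OIA[s]$.

Let $m=\lfloor\log s(n)\rfloor$, with $n$ so large that $2^m+m\le n$. Take the words of length $n$ that consist of pauses, then $2^m$ letters $\mathtt{store}$, then $m$ letters from $\{\mathtt{odd},\mathtt{even}\}$. A suitable choice of the last $m$ letters makes the verdict equal to any given stored bit.

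Suppose that a real-time two-way array with $q$ states accepts this language. Its verdict depends only on the last $m$ letters and on the states of cells $1,\dots,m+1$ at time $n-m$. These states therefore determine all $2^m$ stored bits, so $q^{m+1}\ge2^{2^m}$. This fails for large $n$, since $m$ tends to infinity. \hfill$\square$

\end{document}
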